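# Partial plank coverings of smooth convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakaev and Polyanskii conjectured that finitely many planks never cover more volume of a convex body than one suitably placed plank of the same total width. They proved this for Euclidean balls and in the plane.

We prove the conjecture in every dimension, and for all total widths, for every body that is $C^2$-close to an ellipsoid. For an arbitrary smooth body of positive curvature, we prove it when the total width is small and when it is close to the width of the body. We also prove it for two planks and an arbitrary convex body. The general case remains open.

## 1. Introduction

We work in Euclidean space $\mathbb E^d$ with unit ball $B^d$. A *plank* is the region bounded by two parallel hyperplanes, and its *width* is their distance. The *width* $w(K)$ of a convex body $K$ is the least width of a plank containing it. We call $K$ *smooth* if its boundary is of class $C^2$ and has positive Gaussian curvature. Two bodies are *$C^2$-close* if their radial functions about a common interior point are.

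Answering a question attributed to Tarski, Bang [Ban51] showed that planks covering $K$ have total width at least $w(K)$. K. Bezdek [Bez13] asked how much of a ball can be covered with a smaller total width. He settled the case of two planks and the case $d=3$. Bakaev and Polyanskii [BP26] solved his problem and proposed a generalization. Put
$$U_K(W):=\min\{\operatorname{vol}(K\setminus P): P\text{ is a plank of width }W\}.$$

**Conjecture 1** ([BP26]). *Planks of total width $W$ leave uncovered at least the volume $U_K(W)$ of $K$.*

They proved it for balls, for planar bodies, and for simplices having an altitude equal to the width. Their method bounds the uncovered volume by the volume of the intersection of $K$ with a translate. For $d\ge3$ this is in general smaller than $U_K(W)$.

Our main result, Theorem 12, proves Conjecture 1 for all $W$ and all bodies in a $C^2$-neighbourhood of any ellipsoid. It combines three results.

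- For every smooth body, the conjecture holds when $W$ is small (Theorem 7).
- For every smooth body, it holds when $W$ is close to $w(K)$ (Theorem 9).
- For intermediate $W$, it holds for all bodies Hausdorff-close to an ellipsoid, including polytopes (Theorem 11).

Theorem 11 is proved in a stronger, affinely invariant form. For $0<V<\operatorname{vol}K$, let $\omega_V(u)$ be the least width of a plank with unit normal $u$ that leaves at most volume $V$ uncovered. For planks $P_i$ with normals $u_i$ and widths $w_i$, consider the implication
$$\sum_i\frac{w_i}{\omega_V(u_i)}\le1\quad\Longrightarrow\quad \operatorname{vol}\Big(K\setminus\bigcup_iP_i\Big)\ge V.\tag{1}$$
For $V=U_K(W)$ we have $\omega_V\ge W$, so (1) implies Conjecture 1.

Theorem 13 proves (1) for two planks and every convex body. This extends Bezdek's two-plank theorem. It is also a volumetric form of the known two-plank case of Bang's affine plank conjecture; see [Gar88, Hun93].

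## 2. Tools for plank families

Since the planar case of Conjecture 1 is known, we assume $d\ge3$. Points are written as $(y,x)\in\mathbb E^{d-1}\times\mathbb R$, and $K_x:=\{y:(y,x)\in K\}$. The plank $P_i$ has width $w_i$, unit normal $u_i$ and middle hyperplane $H_i$. We put $N:=\sum_i\mathbf 1_{P_i}$ and let $\theta_{ij}\in[0,\pi/2]$ be the angle between $H_i$ and $H_j$. The letters $c,C$ denote positive constants, always independent of the number of planks.

Suppose a family violates Conjecture 1. Cover each of its planks by parallel planks of a common width $h$, and let $h\to0$. Since $U_K$ is continuous, the violation persists and stays bounded away from zero. In Sections 3 and 4 we therefore assume that all planks have the same, arbitrarily small, width $h$. Terms tending to zero with $h$ are denoted by $\varepsilon_h$.

### 2.1. Two bounds on the covered volume

Write $K\div A:=\{X:X+A\subseteq K\}$. This set is convex whenever $K$ is.

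**Lemma 1** ([BP26, Lemmas 1, 5 and 9]). *Let $W=\sum w_i$, $\lambda_i=w_i/W$ and $Z=\sum_i\{\pm w_iu_i/2\}$. For every convex body $K$,*
$$\operatorname{vol}\Big(K\setminus\bigcup P_i\Big)\ge\operatorname{vol}(K\div Z),\qquad K\div Z\supseteq\sum_i\lambda_iL_i,$$
*where $L_i:=K\div\{\pm Wu_i/2\}$. If $K=B^d$ and $W<2$, then $\operatorname{vol}L_i=U_{B^d}(W)$.*

The next observation is in the spirit of relative width measures [Gar88].

**Lemma 2.** *Let $S$ be a plank. Let $f$ be integrable, with $f\le\mathbf 1_K$ on $S$ and $f\ge\mathbf 1_K$ outside $S$. Then, for every measurable $Y$,*
$$\operatorname{vol}(K\cap Y)-\operatorname{vol}(K\cap S)\le\int_Yf-\int_Sf.$$

*Proof.* Integrate $(\mathbf 1_Y-\mathbf 1_S)(\mathbf 1_K-f)\le0$. ∎

### 2.2. Crossings force overlap

The argument here was suggested by the "dense disks" of Bakaev and Yehudayoff [BY26].

Let $D\subset\mathbb E^{d-1}$ be a ball and $2D$ its concentric double. Let $c_1,\dots,c_n$ be affine functions, each oscillating by at most $M$ on $2D$. Put
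$$I(y):=\int_{\mathbb R}\Big(\sum_i\mathbf 1_{\{|x-c_i(y)|\le h/2\}}-1\Big)_+dx,$$
and let $\bar I$ be the mean of $I$ over $2D$. Note that $I(y)=\sum(h-\text{gap})_+$, the sum running over the gaps between consecutive values $c_i(y)$.

Call $j$ *crowded* at $y$ if, for some $\rho>0$, more than $4\rho/h$ indices $i\ne j$ satisfy $|c_i(y)-c_j(y)|<\rho$. Let $b_j$ be the fraction of $2D$ on which $j$ is crowded, and put
$$X_j:=h\cdot\#\{i\ne j:c_i=c_j\text{ somewhere in }D\}.$$

**Lemma 3.** *We have $h\sum_jb_j\le8\bar I$, and $X_j\le C_dMb_j$ whenever $b_j\le1/2$. In particular, $h\sum_jX_j\le C_d(M+nh)\bar I$.*

*Proof.* Fix $y$. An interval witnessing that $j$ is crowded contains $k+1\ge2$ of the values $c_i(y)$, and their $k$ gaps sum to less than $kh/2$. These gaps contribute at least $(k+1)h/4$ to $I(y)$. The witnessing intervals have a subfamily with the same union that covers no point more than twice. Hence at most $8I(y)/h$ indices are crowded at $y$, which gives the first claim.

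Consider a segment $[y_0,y_1]\subset2D$, parametrized by $[0,1]$, with $j$ not crowded at $y_0$. The times at which $j$ is crowded form a relatively open set containing every zero of every $c_i-c_j$, $i\neq j$. Let $J$ be a component of this set. If $c_i-c_j$ vanishes in $J$, then $|c_i-c_j|\le2M|J|$ at the left end of $J$, where $j$ is not crowded. So at most $8M|J|/h$ indices do this. Thus the number of functions meeting $c_j$ on the segment is at most $8M/h$ times the crowded fraction of the segment.

Take $y_0,y_1$ independent and uniform in $2D$. The expected crowded fraction is at most $2^{d-1}b_j$. If $c_i-c_j$ vanishes in $D$, then for each $y_0$ it vanishes on $[y_0,y_1]$ with probability at least $c_d$. Therefore $c_d(1-b_j)X_j\le2^{d+2}Mb_j$.

For the last claim, use $X_j\le2nh\,b_j$ when $b_j>1/2$. ∎

**Corollary 4.** *Let $K'\subset\operatorname{int}K$ be compact. For planks of small common width $h$ and total width at most $1$,*
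$$\int_K(N-1)_+\ge c\,h^2\,\#\{(i,j):i\ne j,\ H_i\cap H_j\cap K'\ne\varnothing\},$$
*where $c$ depends only on $d$, $\operatorname{diam}K$ and $\operatorname{dist}(K',\partial K)$.*

*Proof.* Cover $K'$ by finitely many small balls. Fix a finite set of unit vectors such that any two normals satisfy $|\langle u_i,e\rangle|,|\langle u_j,e\rangle|\ge1/2$ for some $e$ in the set.

For each ball and each $e$, take $e$ vertical and let $D$ be the projection of the ball. Apply Lemma 3 to the planks with $|\langle u_i,e\rangle|\ge1/2$ whose middle hyperplanes meet the ball. Over $2D$ these planks lie in $K$. Sum the resulting inequalities. ∎

## 3. Small total width

Let $A(H)$ be the area of $K\cap H$, and let $A^*$ be its maximum. For smooth $K$, the function $A$ is continuous. On hyperplanes meeting $\operatorname{int}K$ it is $C^2$ and depends continuously on $K$ in the $C^2$ sense. We write $A(t,m)$ for its value at $\{x=t+\langle m,y\rangle\}$.

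**Lemma 5.** *Let $K$ be smooth.*

(a) *If $\{x=0\}$ is a section of maximal area, then the Hessian form of $A$ there is*
$$-\kappa(t+\langle m,y_0\rangle)^2-Q(m),$$
*with $\kappa>0$, $Q\ge0$ and $y_0\in\operatorname{int}K_0$.*

(b) *Any two sections of maximal area meet in $\operatorname{int}K$.*

*Proof.* (a) For $\gamma(y)=\gamma_0+\langle m,y\rangle$, put $G(t)=\int_{K_t}\gamma$. The derivative of $A$ at $(t,0)$ in the direction $(\gamma_0,m)$ is $G'(t)$. In particular, $G'(0)=0$.

Suppose that $\gamma>0$ on $K_0$ and $G(0)=1$. Positive curvature gives
$$\tfrac12(K_t+K_{-t})+ct^2B^{d-1}\subseteq K_0.$$
The Prékopa–Leindler inequality then yields $1\ge\sqrt{G(t)G(-t)}+c't^2$ for small $t$, with $c'$ independent of $\gamma$. Hence $G''(0)\le-c'$.

Constant $\gamma$ gives $\kappa>0$. Completing the square defines $y_0$ and $Q$, and maximality gives $Q\ge0$. Finally, $\kappa\gamma(y_0)=-G''(0)\ge c'$ for all such $\gamma$, so $y_0$ is an interior point.

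(b) Suppose that two distinct maximal sections do not meet in $\operatorname{int}K$. Write their hyperplanes as $\langle X,u\rangle=\alpha$ and $\langle X,u'\rangle=\alpha'$, oriented so that $\operatorname{int}K$ misses the intersection of the two lower half-spaces. Put
$$T_s=\{X\in K:\langle X,u\rangle\ge\alpha+s,\ \langle X,u'\rangle\ge\alpha'-s\}.$$
The two removed caps intersect in volume $o(s^2)$, since $d\ge3$ and the hyperplanes share at most one point of $K$. Thus
$$\operatorname{vol}T_s=\operatorname{vol}T_0-(a+a')s^2/2+o(s^2),$$
where $a,a'$ are the derivatives of the two section areas with respect to $\alpha,\alpha'$. The Brunn–Minkowski inequality forces $a+a'\ge0$.

This argument applies to every smooth body with the same two sections. For $K$ we have $a=a'=0$. Make a $C^2$-small deformation of $\partial K$ near a point lying on the first hyperplane only, keeping both sections fixed. It can be chosen to make $a<0$, a contradiction. ∎

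Fix a Riemannian metric on the space of hyperplanes.

**Lemma 6.** *For each smooth $K_*$ there are a compact $K'\subset\operatorname{int}K_*$ and a constant $C$ with the following property. If $K$ is sufficiently $C^2$-close to $K_*$ and $\epsilon$ is small, then two hyperplanes with $A\ge A^*-\epsilon^2$ either meet in $K'$ or are at distance at most $C\epsilon$.*

*Proof.* Otherwise there is a sequence with $K\to K_*$ and $\epsilon\to0$, and pairs of such hyperplanes whose distance divided by $\epsilon$ tends to infinity and whose intersections leave every compact subset of $\operatorname{int}K_*$. By Lemma 5(b), along a subsequence both hyperplanes tend to the same maximal section of $K_*$.

The function $A^*-A$ is nonnegative and has locally bounded Hessian, so $|\nabla A|\le C\epsilon$ at both hyperplanes. Let $(t,m)$ be the difference of their coordinates. Comparing the two values of $\partial_tA$ gives $t+\langle m,y_0\rangle=o(|(t,m)|)$. So the hyperplanes meet at points tending to the interior point $(y_0,0)$, a contradiction. ∎

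**Theorem 7.** *For every smooth $K_*$ there is $W_0>0$ such that Conjecture 1 holds for all $W\le W_0$ and all $K$ in a $C^2$-neighbourhood of $K_*$.*

*Proof.* Consider a sequence of violating families with $K\to K_*$ and $W\to0$. Put
$$\Phi(W)=\operatorname{vol}K-U_K(W),\qquad \Omega=\int_K(N-1)_+.$$
A plank around a maximal section gives $\Phi(W)\ge WA^*-CW^3$.

For $W/2\le W'\le W$, an optimal plank of width $W'$ therefore contains a hyperplane with $A\ge A^*-CW^2$. There $|\nabla A|\le CW$. Widening this plank, we obtain
$$\Phi(W)-\Phi(W')\ge(W-W')(A^*-C_0W^2).\tag{2}$$

*Step 1: reduction to one cluster.* The covered volume is $h\sum A(H_i)-\Omega+\varepsilon_h$. Hence
$$h\sum_i(A^*-A(H_i))+\Omega\le CW^3.$$
Call a plank *heavy* if $A(H_i)\ge A^*-LW^2$. Fix $L\ge C_0$ so large that the heavy planks have total width at least $3W/4$.

By Corollary 4, there is a heavy $P_k$ such that the planks with $H_i\cap H_k\cap K'\ne\varnothing$ have total width $O(W^2)$. Let $C_1W$ be the distance given by Lemma 6 for $\epsilon=\sqrt L\,W$. Then the heavy planks with $H_i$ within $C_1W$ of $H_k$ have total width at least $W/2$.

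Call a plank *central* if $H_i$ is within $3C_1W$ of $H_k$. Let $W'$ be the total width of the central planks and $\Omega'\le\Omega$ their overlap. By Lemma 6, each noncentral heavy plank crosses in $K'$ planks of total width at least $W/2$. By Corollary 4, the total width $W''$ of the noncentral heavy planks satisfies $\Omega/2\ge cWW''\ge LW^2W''$.

So the covered volume is at most
$$h\sum_{\rm central}A(H_i)-\Omega'/2+(W-W')(A^*-LW^2)+\varepsilon_h.$$
In view of (2), it suffices to prove
$$h\sum_{\rm central}A(H_i)\le\Phi(W')+\Omega'/2+\varepsilon_h.\tag{3}$$

*Step 2: the cluster.* Number the central planks $1,\dots,n$ and orient their normals alike. Passing to a subsequence, we may assume that $H_k$ tends to a maximal section of $K_*$.

Take as vertical the unit vector $v$ maximizing $\sum\log\langle u_i,v\rangle$. Then $H_i$ is the graph of $c_i(y)=t_i+\langle m_i,y\rangle$ with $\sum m_i=0$. Choose the origin so that $\sum t_i=0$ and so that it tends to the point $(y_0,0)$ of Lemma 5. We have $|t_i|,|m_i|\le C_2W$. In this range, $A$ is an affine function minus $(\kappa t^2+Q(m))/2$, up to a remainder with gradient $o(W)$.

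Let $\tau_l=(l-\frac{n+1}2)h$, and let $c_{(1)}\le\dots\le c_{(n)}$ be the sorted values of the $c_i$. Put
$$\Lambda=h\sum|m_i|,\qquad\Delta(y)=h\sum|c_{(l)}(y)-\tau_l|,\qquad q(y)=h\sum c_i(y)^2-h\sum\tau_l^2.$$
Comparison with the plank $|x|\le W'/2$ gives
$$\Phi(W')-h\sum A(H_i)\ge\tfrac\kappa2q(0)-o(W)(\Delta(0)+\Lambda)-\varepsilon_h.\tag{4}$$

Put $d_l=c_{(l+1)}-c_{(l)}-h$, so that $I=\sum(d_l)_-$. The numbers $e_l=c_{(l)}-\tau_l$ sum to zero, and summation by parts gives
$$q\ge2h\sum\tau_le_l=h^2\sum l(n-l)d_l,\qquad\sum|e_l|\le\frac2n\sum l(n-l)|d_l|.$$
Consequently,
$$W'\Delta(y)\le2q(y)+W'^2I(y).\tag{5}$$

Let $D$ be the ball of small fixed radius $a$ about the origin. Between two points of $D$, the rank of $c_i$ changes by at most $X_i/h$. So $|c_i(y)-c_i(y')|$ is at most $X_i$ plus the two corresponding values $|e_l|$. Average over $y,y'\in D$ and sum over $i$. Using also $|\Delta(y)-\Delta(0)|\le a\Lambda$ and Lemma 3, we get
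$$a\Lambda+\Delta(0)\le C_d\operatorname{mean}_D\Delta+CW\bar I.$$
Moreover, $\operatorname{mean}_Dq\le q(0)+C_2a^2W\Lambda$. Insert (5), and take $a$ so small that the term with $a^2\Lambda$ is absorbed. This gives
$$q(0)\ge cW(\Lambda+\Delta(0))-CW^2\bar I.$$
Thus the right side of (4) is at least $-CW^2\bar I-\varepsilon_h$. For small $a$ the central planks lie in $K$ over $2D$, so $\Omega'\ge c\bar I$. This proves (3). ∎

## 4. Total width close to the width of the body

In this section $K$ is smooth, $w=w(K)$ and $\delta=w-W>0$. Constants depend only on $d$ and on upper and lower bounds for the principal curvatures.

We use that a ball of fixed radius rolls inside $K$, and that $K$ slides inside a ball of fixed radius. In particular, a cap of small height $s$ has volume comparable to $s^{(d+1)/2}$. Hence $U_K(W)\le C\delta^{(d+1)/2}$.

**Lemma 8.** *Suppose that $n$ planks of width $h=W/n$ violate Conjecture 1 and that $\delta$ is small. The normals can be oriented so that the unit vector $v$ along $\sum u_i$ and the number $\Theta=\frac1n\sum|u_i-v|^2$ satisfy:*

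1. *$\Theta\le C\delta$, and $\langle u_i,v\rangle\ge-C\sqrt\delta$ for all $i$;*
2. *$\frac1n\sum_i\theta_{ij}^2\ge c\Theta$ for every $j$;*
3. *the width of $K$ in direction $v$ is at most $w+C\delta$, and the support points for $\pm v$ differ by $wv+O(\sqrt\delta)$.*

*Proof.* Let $[p_i^-,p_i^+]$ be the longest chord parallel to $u_i$, and let $\ell_i$ be its length. The outer normals at its ends are opposite, say $\pm\nu_i$. Since $\ell_i\langle u_i,\nu_i\rangle\ge w$, we have $|u_i-\nu_i|^2\le C(\ell_i-w)$.

The rolling balls at $p_i^\pm$ show that $L_i$ contains a ball of radius $c(\ell_i-w)$ and a $(d-1)$-dimensional disk $D_i$ of radius $c\sqrt\delta$.

By uniform convexity, for every choice of signs the point $\frac1n\sum p_i^{\pm}$ is at distance at least $cn^{-2}\sum_{i,j}\angle(\mathbb R\nu_i,\mathbb R\nu_j)^2$ from $\partial K$. The convex hull of these points contains a translate of $Z$. So $K\div Z$ contains a ball of that radius.

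Put
$$\Xi=\frac1n\sum(\ell_i-w)+\frac1{n^2}\sum\theta_{ij}^2.$$
By Lemma 1 and convexity, $K\div Z$ contains a translate of $\frac cn\sum_i(D_i+\Xi B^d)$. By the Brunn–Minkowski inequality its volume is at least $c\,\Xi\,\delta^{(d-1)/2}$. Hence $\Xi\le C\delta$.

Choose $k$ with $\ell_k-w\le C\delta$ and $\frac1n\sum_i\theta_{ik}^2\le\frac3{n^2}\sum\theta_{ij}^2$. Orient the normals so that $\langle u_i,u_k\rangle\ge0$. The vector $v$ minimizes $\sum|u_i-v|^2$ on the sphere, so $\Theta\le Cn^{-2}\sum\theta_{ij}^2\le C\delta$. It follows that $v$, $u_k$ and $\nu_k$ are within $C\sqrt\delta$ of each other. This gives 1 and 3, and 2 follows from the triangle inequality. ∎

**Theorem 9.** *There is $\delta_0>0$, depending only on $d$ and the curvature bounds, such that Conjecture 1 holds for $K$ whenever $W\ge w(K)-\delta_0$.*

*Proof.* Take a violating family as in Lemma 8, and put $r=W/2$. Let $S$ be the best plank of width $W$ with normal $v$. By optimality, its two boundary sections $F_\pm$ have the same area $A$. Both caps therefore have height comparable to $\delta$, and $A$ is comparable to $\delta^{(d-1)/2}$.

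Write the difference of the centroids of $F_\pm$ as $Wz$. Then $\langle z,v\rangle=1$ and $|z-v|\le C\sqrt\delta$. Use coordinates $y+xz$, $y\in v^\perp$, centred so that $S=\{|x|\le r\}$. Both sections, viewed as subsets of $v^\perp$, then have centroid $0$.

Let $D\subset v^\perp$ be the ball of radius $C_3\sqrt\delta$ about $0$, where the large constant $C_3$ is fixed in Step 3. Call $P_i$ *steep* if $\langle u_i,v\rangle\le1/5$.

*Step 1: the overlap in the middle is small.* Take a smooth partition of unity $\chi_-,\chi_0,\chi_+$ on $\mathbb R$ with $\chi_0=1$ on $[-r/4,r/4]$ and $\chi_\pm(x)=1$ for $\pm x\ge r/2$. Require also that $\chi_\pm(x)=0$ for $\pm x\le0$. For $|x|\le2r$ put
$$g(y,x)=\chi_+(x)\mathbf 1_{F_+}(y)+\chi_-(x)\mathbf 1_{F_-}(y)+\chi_0(x)\frac{A\,\mathbf 1_{2D}(y)}{\operatorname{vol}_{d-1}(2D)},$$
and put $g=0$ elsewhere. For small $\delta$ we have $2D\times[-r/2,r/2]\subset K$. By convexity, $g\le\mathbf 1_K$ on $S$ and $g\ge\mathbf 1_K$ outside $S$. Also $\int_Sg=AW$.

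The three functions of $y$ above have mass $A$ and centroid $0$. Taylor's formula therefore gives
$$\int g(y,t+\langle m,y\rangle)\,dy\le A(1+C|m|^2).$$
A nonsteep plank has height $h/\langle u_i,z\rangle$ in the $x$-direction. For a steep plank, $\int_{P_i}g\le Ch\delta^{(d-2)/2}$. In both cases,
$$\int_{P_i}g\le hA\big(1-\langle u_i,z-v\rangle+C\delta^{-1/2}|u_i-v|^2\big).$$
The linear terms sum to zero, by the choice of $v$. Since the family covers more than $S$ does, Lemma 2 yields
$$\int g\,(N-1)_+\le CA\,\Theta/\sqrt\delta.\tag{6}$$

*Step 2: a plank with few crossings.* Let $\mathcal J$ consist of the planks with $|u_i-v|\le\delta^{1/4}$ whose middle hyperplanes meet the $x$-axis in $|x|\le r/5$. Apply Lemma 3 to strips of height $h/2$ inside them. Here $M\le C\delta^{3/4}$, and (6) gives $\bar I\le C\Theta/\sqrt\delta\le C\sqrt\delta$.

Let $\mathcal J_0\subseteq\mathcal J$ be defined by the stronger conditions $|u_i-v|\le C_4\sqrt\delta$ and $|x|\le r/10$. The cylinder $2D\times[-r/20,r/20]$ has volume much larger than $U_K(W)$, so almost all of it is covered. Steep planks cover a fraction $O(\sqrt\delta)$ of it. Nonsteep planks with $|u_i-v|>C_4\sqrt\delta$ cover a fraction at most $C/C_4^2$, with $C$ independent of $C_3$.

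Fix $C_4$ large. Then $\mathcal J_0$ has total width at least $c$. By Lemma 3, so does $\mathcal J_1=\{j\in\mathcal J_0:b_j\le1/2\}$.

For $j\in\mathcal J_1$, let $Y_j$ be the total width of the nonsteep planks with $H_i$ meeting $H_j$ over $D$. The planks of $\mathcal J$ contribute at most $C\delta^{3/4}b_j+h$ to $Y_j$. Any other contributing plank has $|u_i-v|>\delta^{1/4}$.

Fix such an $i$. The hyperplanes $H_j$, $j\in\mathcal J_1$, that meet $H_i$ over $D$ stay within $C\sqrt\delta|u_i-v|$ of each other over $2D$. Each of them is uncrowded somewhere, so their planks have total width at most $C\sqrt\delta|u_i-v|+h$. Summing, we get
$$h\sum_{j\in\mathcal J_1}Y_j\le C\delta^{1/4}\Theta+\varepsilon_h.$$
Fix $j\in\mathcal J_1$ with $Y_j\le C\delta^{1/4}\Theta+\varepsilon_h$.

*Step 3: the two halves.* Let $s$ be the signed distance from $H_j$, and reorient the normals so that $\langle u_i,u_j\rangle=\cos\theta_{ij}$. Let $\mathcal P^\pm$ consist of the planks whose middle hyperplanes meet $(D\times\mathbb R)\cap\{\pm s\ge0\}$. Put
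$$\gamma_\pm=\frac h4\sum_{\mathcal P^\pm}(1-\cos\theta_{ij}),\qquad\beta_\pm=h+\gamma_\pm+h\sum_{\mathcal P^\pm}\cos\theta_{ij}.$$
We claim that the uncovered volume in $\{s>0\}$ is at least
$$\min\big\{U_K(W),\ \operatorname{vol}(K\cap\{s\ge\beta_+\})\big\}.\tag{7}$$

Let $T$ be a cap of $K$ with normal $u_j$, lying in $\{s\ge\beta_+\}$, whose volume is (7). It has height $O(\delta)$ and lies within $O(\sqrt\delta)$ of the axis. For $p\in T$ and $\mathcal I\subseteq\mathcal P^+$, consider
$$p'=p-\gamma_+u_j-h\sum_{\mathcal I}u_i.$$
Then $s(p')\ge h$. The point $p'$ lies below $p$ by $\zeta=\gamma_++h\sum_{\mathcal I}\cos\theta_{ij}$, and it is displaced sideways by at most
$$h\sum_{\mathcal I}\sin\theta_{ij}\le\min\{4\zeta,C\sqrt\delta\}.$$

Let $\zeta_0$ be one twentieth of the rolling radius. For small $\delta$, the rolling ball at the top of $T$ contains the disk parallel to $H_j$ with centre $p-\zeta_0u_j$ and radius $4\zeta_0$. So $p'\in K$ if $\zeta\le\zeta_0$. If $\zeta>\zeta_0$, then $p'$ is within $O(\sqrt\delta)$ of a point of the axis deep inside $K$, and again $p'\in K$.

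The constants in this step do not depend on $C_3$. So we can fix $C_3$ such that $p'$ always lies over $\frac12D$. The convex body $K\cap(\frac12D\times\mathbb R)\cap\{s\ge h\}$ meets only planks of $\mathcal P^+$, and it contains all the points $p'$. Lemma 1, applied to this body and $\mathcal P^+$, proves (7). The same holds in $\{s<0\}$.

The nonsteep planks lying in both $\mathcal P^+$ and $\mathcal P^-$ have total width at most $Y_j$. A steep plank has $\cos\theta_{ij}\le1/4$, so it contributes at most $7h/8$ to $\beta_++\beta_-$. By Lemma 8,
$$\beta_++\beta_-\le W+2h+Y_j-c\,h\sum_i\theta_{ij}^2\le W+\varepsilon_h$$
for small $\delta$. Thus the uncovered volume is at least $U_K(W+\varepsilon_h)$, a contradiction. ∎

## 5. Bodies close to an ellipsoid

We first add a stability term to the theorem of [BP26].

**Lemma 10.** *If $W$ lies in a fixed compact subinterval of $(0,2)$ and $\lambda_i=w_i/W$, then*
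$$\operatorname{vol}\Big(B^d\setminus\bigcup P_i\Big)\ge U_{B^d}(W)+c\sum_{i,j}\lambda_i\lambda_j\theta_{ij}^2.$$

*Proof.* Put $r=W/2$ and $\Gamma_i=\{\nu\in S^{d-1}:|\langle\nu,u_i\rangle|\ge r\}$. The surface area measure of the lens $L_i$ is spherical measure on $\Gamma_i$. The support function of $L_j$ equals $1-r|\langle\nu,u_j\rangle|$ on $\Gamma_j$ and is at least $1-r^2$ elsewhere. Hence the mixed volumes satisfy
$$V(L_j,L_i[d-1])-\operatorname{vol}L_j\ge\frac rd\int_{\Gamma_j\setminus\Gamma_i}(|\langle\nu,u_j\rangle|-r)\,d\nu.$$

Slicing by circles parallel to $\operatorname{span}(u_i,u_j)$ shows that $\Gamma_j\setminus\Gamma_i$ has measure at least $c\theta_{ij}$. The part of $\Gamma_j$ where the integrand is below $t$ has measure at most $Ct$. So the integral is at least $c\theta_{ij}^2$.

Put $L=\sum\lambda_iL_i$. The function $K\mapsto V(L_j,K[d-1])^{1/(d-1)}$ is concave under Minkowski addition [Sch14, Theorem 7.4.5]. Therefore
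$$\operatorname{vol}L=\sum_j\lambda_jV(L_j,L[d-1])\ge U_{B^d}(W)+c\sum_{i,j}\lambda_i\lambda_j\theta_{ij}^2.$$
Now apply Lemma 1. ∎

**Theorem 11.** *For every $\epsilon>0$ there is $\eta=\eta(d,\epsilon)>0$ with the following property. If $E_0\subseteq K\subseteq(1+\eta)E_0$ for a centred ellipsoid $E_0$, and $\epsilon\le V/\operatorname{vol}K\le1-\epsilon$, then (1) holds for every finite family of planks.*

*Proof.* By affine invariance, assume $E_0=B^d$. Widening the planks, assume that the numbers $\lambda_i=w_i/\omega_V(u_i)$ sum to $1$. We fix a small $\tau>0$ at the end. Constants depend only on $d$ and $\epsilon$, and $o(1)$ refers to $\eta\to0$ with $\tau$ fixed.

Choose $j$ minimizing $\sum_i\lambda_i\theta_{ij}^2$. Let $S$ be a plank with normal $u_j$ and width $2r=\omega_V(u_j)$ that leaves volume $V$ uncovered. Then $S$ is $o(1)$-close to a central plank, $r$ stays away from $0$ and $1$, and the boundary sections $F_\pm$ of $S$ have equal area.

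After a volume-preserving affine map that is $o(1)$-close to an isometry, $S=\{|x|\le r\}$ and $F_\pm=K_{\pm r}$ have centroid $0$. In these coordinates put $\theta_i=\theta_{ij}$. Then
$$\Theta:=\sum_i\lambda_i\theta_i^2\le C\sum_{i,k}\lambda_i\lambda_k\theta_{ik}^2.$$

Put $\rho(x)=\sqrt{1-x^2}$ and $r_1=(1+r)/2$. For a unit vector $\xi$, let $k_\xi(x)$ be the radial function of $K_x$. It is concave in $x$. So on $[-r_1,r_1]$ both $k_\xi$ and its one-sided derivatives converge uniformly to $\rho$ and $\rho'$.

*Step 1: the widths.* We claim that
$$w_i\le\lambda_i\big(2r+o(1)\theta_i^2\big).\tag{8}$$
Take the central plank of width $2r$ with normal along $(-m,1)$, where $m$ is small. Its upper boundary is $x=r+\ell(y)$, with $\ell(y)=\langle m,y\rangle+r(\sqrt{1+|m|^2}-1)$. Compared with $S$, the volume of the upper cap changes by
$$-\int_0^1\int_{Y_\sigma}\ell\,dy\,d\sigma,\qquad Y_\sigma=\{y:(y,r+\sigma\ell(y))\in K\}.$$
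The radial function of $Y_\sigma$ is
$$k_\xi(r)+\sigma\rho'(r)\rho(r)\langle m,\xi\rangle+(o(1)+O(|m|))|m|.$$
Also $\int_{F_+}\langle m,y\rangle\,dy=0$. So the change agrees with that for the ball, which is zero, up to $(o(1)+O(|m|))|m|^2$. The lower cap is treated in the same way.

Widening the plank gives $\omega_V(u)\le2r+(o(1)+O(\theta))\theta^2$ when $u$ makes a small angle $\theta$ with the vertical. Since also $\omega_V=2r+o(1)$ uniformly, (8) follows.

*Step 2: an ellipsoid and a shell.* Let $D$ be the largest centred ball in $F_+\cap F_-$. Put
$$R=1+\tau,\qquad s(x)=\sqrt{\frac{R^2-x^2}{R^2-r^2}},$$
and let $E$ be the ellipsoid with sections $E_x=s(x)D$. The sets $G_\pm=F_\pm\setminus D$ have centroid $0$ and a common area $A'=o(1)$.

Take smooth $\chi_\pm\ge0$ with $\chi_++\chi_-=1$ and $\chi_\pm(x)=1$ for $\pm x\ge r/2$. Put
$$g(y,x)=s(x)^{1-d}\sum_\pm\chi_\pm(x)\mathbf 1_{G_\pm}\big(y/s(x)\big)\quad\text{for }|x|\le r_1,$$
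and $g=0$ elsewhere.

The ratio $\rho/s$ is even, and its logarithmic derivative $-x(R^2-1)/((1-x^2)(R^2-x^2))$ is negative on $(0,1)$. For small $\eta$, the convergence of $k_\xi$ and of its derivatives therefore gives

- $s(x)F_\pm\subseteq K_x$ for $|x|\le r/2$ and for $r/2\le\pm x\le r$;
- $K_x\subseteq s(x)F_\pm$ for $r\le\pm x\le r_1$.

Moreover, $K_x\subseteq E_x$ for $|x|\ge r_1$, because the limit of $E$ contains this part of $B^d$ in its interior. Since $s\ge1$ on $[-r,r]$ and $s\le1$ outside, $f=\mathbf 1_E+g$ satisfies the hypothesis of Lemma 2.

We next show that every hyperplane $H$ at angle $\theta$ to the horizontal satisfies
$$\int_Hg\le A'+o(1)\theta^2.\tag{9}$$
If $\theta$ is bounded below, this holds because $g$ is bounded and supported in $(1+o(1))E\setminus\operatorname{int}E$.

Otherwise let $H=\{x=t+\langle m,y\rangle\}$ with $m$ small. Extend $s$ from $[-r_1,r_1]$ to a smooth function on $\mathbb R$, bounded away from zero and with bounded derivatives, and drop the cutoff in $g$. Substitute $y=s(X)\xi$, where $X$ solves $X=t+\mu s(X)$ with $\mu=\langle m,\xi\rangle$. The Jacobian is $s(X)^{d-1}/(1-\mu s'(X))$, so
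$$\int_Hg\le\sqrt{1+|m|^2}\sum_\pm\int_{G_\pm}\frac{\chi_\pm(X)}{1-\mu s'(X)}\,d\xi.$$
Expand in $\mu$. The constant terms add up to $A'$, and the linear terms vanish because the centroids do. The rest is $O(A'|m|^2)$, which proves (9).

*Step 3: conclusion.* Let $Y=\bigcup P_i$. Since $\int_Sg=2rA'$, (8) and (9) give
$$\int_Yg-\int_Sg\le o(1)\Theta.$$
The vertical semiaxis of $E$ is $R$, and the others are $1+O(\tau)$. Map $E$ to $B^d$ by rescaling the axes. Then $S$ acquires width $2r/R$, and $P_i$ acquires width at most $(w_i/R)(1+C\tau\theta_i^2)$. By (8), the new total width is at most $2r/R+C\tau\Theta$.

Angles and widths change by bounded factors, and $U_{B^d}$ is Lipschitz. Lemma 10 therefore gives
$$\operatorname{vol}(E\cap Y)-\operatorname{vol}(E\cap S)\le(C\tau-c)\Theta.$$
Choose $\tau$ small, and then $\eta$ small. Lemma 2 yields $\operatorname{vol}(K\cap Y)\le\operatorname{vol}(K\cap S)$, as required. ∎

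**Theorem 12.** *Every ellipsoid in $\mathbb E^d$ has a $C^2$-neighbourhood in which Conjecture 1 holds for every total width and any number of planks.*

*Proof.* In some neighbourhood, Theorems 7 and 9 cover $W\le W_0$ and $W\ge w(K)-\delta_0$, with $W_0$ and $\delta_0$ fixed. For the remaining $W$, the ratio $U_K(W)/\operatorname{vol}K$ stays in a compact subinterval of $(0,1)$ once $K$ is close enough to the ellipsoid. Shrink the neighbourhood and apply Theorem 11 with $V=U_K(W)$. ∎

## 6. Two planks

No regularity of $K$ is needed for two planks.

**Theorem 13.** *Implication (1), and hence Conjecture 1, holds for two planks and every convex body.*

*Proof.* Put $\varphi_i=\langle u_i,\cdot\rangle/\omega_V(u_i)$, and write
$$P_1=\{-s_-\le\varphi_1\le s_+\},\qquad P_2=\{-t_-\le\varphi_2\le t_+\}.$$
The numbers $\lambda_1=s_++s_-$ and $\lambda_2=t_++t_-$ satisfy $\lambda_1+\lambda_2\le1$. For signs $\alpha,\beta$, put
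$$V_{\alpha\beta}(p,q)=\operatorname{vol}\{X\in K:\alpha\varphi_1(X)\ge s_\alpha+p,\ \beta\varphi_2(X)\ge t_\beta+q\}.$$
The uncovered volume is $V_0=\sum V_{\alpha\beta}(0,0)$.

Fix $\eta>0$. The set $\{V_{\alpha\beta}\ge V_{\alpha\beta}(0,0)+\eta\}$ is closed and misses the origin, and it is convex by the Brunn–Minkowski inequality. It is bounded above in both coordinates and stable under decreasing them. So it can be strictly separated from the origin by a functional with positive coefficients. Thus there is $\rho_{\alpha\beta}>0$ such that
$$V_{\alpha\beta}(p,q)\le V_{\alpha\beta}(0,0)+\eta\quad\text{whenever }\rho_{\alpha\beta}\,p+q\ge0.$$

Take $p_\alpha=\lambda_2/(\rho_{\alpha+}+\rho_{\alpha-})$ and $q_{\alpha\beta}=-\rho_{\alpha\beta}p_\alpha$. Then $q_{\alpha+}+q_{\alpha-}=-\lambda_2$, so the two shifted sets with first sign $\alpha$ cover $K\cap\{\alpha\varphi_1\ge s_\alpha+p_\alpha\}$. Hence a plank of $\varphi_1$-width $\lambda_1+\mu\lambda_2$ leaves at most $V_0+4\eta$ uncovered. Symmetrically, so does a plank of $\varphi_2$-width $\lambda_2+\mu'\lambda_1$. Here
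$$\mu=\sum_\alpha\frac1{\rho_{\alpha+}+\rho_{\alpha-}},\qquad\mu'=\sum_\beta\Big(\frac1{\rho_{+\beta}}+\frac1{\rho_{-\beta}}\Big)^{-1}.$$

The function $(1/a+1/b)^{-1}$ is concave and homogeneous, hence superadditive. This gives $\mu'\le1/\mu$. So one of the two planks has $\varphi_i$-width at most $1$, and it leaves at least $V$ uncovered. Therefore $V\le V_0+4\eta$. Let $\eta\to0$. ∎

## 7. Discussion

We have not proved Conjecture 1 in general. For a smooth body, a counterexample would need at least three planks and a total width bounded away from both $0$ and $w(K)$, and the body could not be $C^2$-close to an ellipsoid. The neighbourhoods in our theorems are not explicit, and the proofs of Theorems 7 and 9 use the curvature assumption.

It is natural to ask whether (1) holds for all convex bodies and any number of planks. Letting $V\to0$, this would imply Bang's affine plank conjecture, that the relative widths of planks covering a convex body sum to at least $1$.
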